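\documentclass[12pt]{amsart}
\usepackage{amssymb, enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{sit}[thm]{}

\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
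\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\OO}{{\bf O}}
\newcommand{\GL}{{\bf GL}}
\newcommand{\PGL}{{\bf PGL}}

\title[Uniqueness of maximal torus actions]{On the uniqueness of
maximal torus actions on affine quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it Mathematics Subject Classification}: 14R20, 14L30, 57S15.\\
\mbox{\hspace{11pt}}{\it Key words}: affine quadric, torus action,
linearization, homology sphere, Mellin transformation}

\begin{document}

\begin{abstract}
It is known that the effective $\C^*$-actions on the smooth affine
quadric surface form a single conjugacy class. We extend this to all
dimensions. A reductive group of automorphisms of the smooth affine
quadric $Q_n$ has rank at most $m=\lfloor (n+1)/2\rfloor$, and if its
rank is $m$ then it is conjugate in $\Aut(Q_n)$ to a subgroup of the
orthogonal group. This is deduced from a classification, for $n\ge3$,
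of all smooth affine $n$-folds that have the homology of the
$n$-sphere and carry an effective action of an $m$-dimensional torus.
They are the hypersurfaces $\sum x_i^{a_i}y_i^{b_i}=1$ and
$\sum x_i^{a_i}y_i^{b_i}+z^2=1$ with $\gcd(a_i,b_i)=1$. We also show
that $Q_n$ is the only smooth affine $n$-fold with this homology on
which $(\Z/2)^{n+1}$ acts effectively, and that such an action is
linearizable.
\end{abstract}

\maketitle

\section{Introduction}

The smooth complex affine quadric
$$Q_n=\{t_0^2+\dots+t_n^2=1\}\subseteq\A^{n+1}$$
has an infinite dimensional automorphism group as soon as $n\ge 2$. A
reductive subgroup of $\Aut(Q_n)$ is called {\em linearizable} if it
is conjugate to a subgroup of the orthogonal group $\OO_{n+1}$.
Deciding when this happens is the algebraic counterpart of the study
of compact transformation groups of spheres. It is also the companion
of the linearization problem for $\A^n$. For tori acting on $\A^n$ or
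on affine toric varieties, the classical positive results require
either that general orbits have codimension at most one
\cite{BB1, De, BeHau}, or that all closed orbits be fixed points
\cite{BaHab}, or that the variety be $\A^3$ \cite{KKMR}. Some
restriction is necessary. Non-linearizable actions of nonabelian
groups go back to \cite{Sc}, and the counterexample to the
cancellation problem in \cite{OAI} gives a non-linearizable
$\C^*$-action on $\A^5$.

Much less is known for quadrics. The surface $Q_2$ was treated by
Danilov and Gizatullin \cite{DG} and by Doebeli \cite{Do}. Flenner and
Zaidenberg \cite[Theorem 5.1]{FZ} derived the uniqueness of
$\C^*$-actions on $Q_2$, and on the complement of a conic in $\PP^2$,
from the description of such actions by divisors on the quotient
curve. In higher dimensions Doebeli \cite{Do} linearized the reductive
actions that have a one-dimensional quotient and admit a linear model.
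However, the quotient of $Q_n$ by a maximal torus of $\OO_{n+1}$ has
dimension $\lfloor n/2\rfloor$. So for $n\ge4$ these methods do not
apply even to the largest tori.

In this paper we settle the case of maximal rank in every dimension.
Put $m=\lfloor(n+1)/2\rfloor$. By Theorem \ref{quadric}, a reductive
subgroup of $\Aut(Q_n)$, connected or not, has rank at most $m$, and
it is linearizable if its rank is $m$. No assumption is made on the
orbit types or on the quotient.

The main step is Theorem \ref{main}, in which only the homology of the
variety is prescribed. Let $V$ be a smooth affine variety of dimension
$n\ge3$ with the integral homology of the sphere $S^n$. If an
$m$-dimensional torus acts effectively on $V$, then $V$ is
equivariantly isomorphic to one of the hypersurfaces
$$\sum_{i=1}^m x_i^{a_i}y_i^{b_i}=1\qquad\mbox{or}\qquad
\sum_{i=1}^m x_i^{a_i}y_i^{b_i}+z^2=1,$$
where $\gcd(a_i,b_i)=1$. This can be viewed as an algebraic analogue
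of the maximal symmetry rank theorem of Grove and Searle \cite{GS}.
The list includes the exotic affine $3$-spheres $x^kv-y^lu=1$ of
Dubouloz and Finston \cite{DF}. To single out the quadric we use their
idea of looking at the cohomology class of the volume form. Theorem
\ref{main2} is a parallel statement for finite groups: if
$(\Z/2)^{n+1}$ acts effectively on $V$, then $V\cong Q_n$ and the
action is linearizable.

Smith theory shows that the quotient of $V$ is a smooth acyclic
variety, and that it carries a normal crossing divisor whose strata of
positive dimension are acyclic. The difficulty is to pass from this
topological information to equations, since there is no classification
of acyclic varieties. We do this by a finiteness criterion for
morphisms to affine space, Proposition \ref{finite}. It rests on the
exactness of the Mellin transformation of Gabber and Loeser \cite{GL},
in the form used by Liu, Maxim and Wang \cite{LMW} to study the
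topology of varieties mapping to a torus.

In Section 5 we obtain the same conjugacy theorem for the complement
of a smooth quadric in $\PP^n$, and for the complement of the
incidence divisor in $\PP^k\times\check\PP^k$. These are the higher
dimensional versions of the two homogeneous surfaces in \cite{FZ}. We
also linearize a class of torus actions on $\A^n$ whose orbits can
have arbitrarily large codimension. The problems that we leave open
are listed in Remark \ref{open}.

\section{Preliminaries}

All varieties are defined over $\C$, and all actions are algebraic.
Homology is singular homology, with integral coefficients unless
others are named. A variety is {\em acyclic} if it has the homology of
a point; in particular it is then nonempty and connected. By the
Andreotti--Frankel theorem \cite{AF}, a smooth affine variety of
dimension $d$ has no homology or cohomology in degrees $>d$.

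\begin{sit}\label{mellin}
Let $T=\C^{*r}$, let $\Gamma=\C[\pi_1(T)]$, and let
$\fm\subseteq\Gamma$ be the augmentation ideal. Let $\cL$ be the
tautological local system of free $\Gamma$-modules of rank one on $T$.
The {\em Mellin transform} of a bounded constructible complex $\cK$ on
$T$ is
$$\cM(\cK)=R\Gamma(T,\cK\otimes_\C\cL).$$
It is a bounded complex with finitely generated cohomology modules,
and
\begin{equation}\label{special}
\cM(\cK)\otimes^L_\Gamma\Gamma/\fm\cong R\Gamma(T,\cK).
\end{equation}
We will use the following theorem (\cite[Theorem 3.4.1]{GL},
\cite[Theorem 3.2]{LMW}): {\em if $\cP$ is a perverse sheaf on $T$,
then $\cM(\cP)$ is concentrated in degree $0$}. Thus $\cM$ is an exact
functor from perverse sheaves to $\Gamma$-modules, and
$H^i(\cM(\cK))=\cM({}^p\mathcal H^i\cK)$ for all $\cK$ and $i$.
\end{sit}

Let $C$ be a regular integral affine curve over a field $K$. Its {\em
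places at infinity} are the closed points of the regular completion
that do not lie on $C$. We regard them as discrete valuations of the
function field of $C$ that are trivial on $K$.

\begin{lem}\label{place}
Let $U$ be a smooth irreducible affine variety of dimension $r+1$ with
$H^{r+1}(U,\Q)=0$. Then the generic fiber of any dominant morphism
$\varphi:U\to T=\C^{*r}$ has exactly one place at infinity.
\end{lem}

\begin{proof}
Put $\cK=R\varphi_*\C_U$, and let $i$ be the largest integer with
$H^i(\cM(\cK))_\fm\ne0$. By (\ref{special}) and Nakayama's lemma we
have $H^i(U,\C)\neq0$, so $i\le r$. Hence the perverse sheaf
$\cP={}^p\mathcal H^{r+1}\cK$ satisfies $\cM(\cP)_\fm=0$. By exactness
the same holds for all composition factors of $\cP$. On the other hand
$\cM(\C_T[r])_\fm\ne0$ by (\ref{special}). Therefore $\C_T[r]$ is not
a composition factor of $\cP$.

Choose a dense open subset $B\subseteq T$ with the following
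properties. The cohomology sheaves of $\cK|_B$ are local systems, and
$\varphi^{-1}(B)=\bar U\setminus Z$, where $\bar\varphi:\bar U\to B$
is a smooth projective family of curves, $\bar U$ is irreducible, and
$\pi:Z\to B$ is finite and \'etale. Then
$\cP|_B=(R^1\varphi_*\C)|_B[r]$. A simple perverse sheaf on $T$ either
vanishes on $B$, or restricts to a simple perverse sheaf of which it
is the intermediate extension. It follows that the constant local
system $\C_B$ is not a composition factor of $(R^1\varphi_*\C)|_B$.

On $B$ we have the exact Gysin sequence
$$R^1\varphi_*\C\longrightarrow\pi_*\C_Z\longrightarrow
R^2\bar\varphi_*\C\longrightarrow0 .$$
The last two local systems are the permutation representations of
$\pi_1(B)$ on the punctures and on the components of a fiber. So
$\C_B$ occurs in $\pi_*\C_Z$ with multiplicity equal to the number
$\nu$ of components of $Z$. Since $\bar U$ is irreducible, it occurs
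in $R^2\bar\varphi_*\C$ exactly once. Thus it occurs at least $\nu-1$
times in $R^1\varphi_*\C$, and $\nu=1$. As $\nu$ is the number of
places at infinity, the lemma follows.
\end{proof}

\begin{defi}\label{trans}
Let $S$ be a smooth irreducible affine variety, and let
$f_1,\dots,f_k\in\cO(S)$. For $I\subseteq\{1,\dots,k\}$ the {\em
stratum} $D_I$ is the closed subscheme defined by the $f_i$ with
$i\in I$. In particular $D_\emptyset=S$. We call $f_1,\dots,f_k$ {\em
transversal} if every stratum $D_I$ is either empty or smooth of pure
codimension $|I|$.
\end{defi}

\begin{prop}\label{finite}
Let $f_1,\dots,f_d$ be transversal functions on $S$, where
$d=\dim S\ge1$. Suppose that they have $N\ge1$ common zeros, and that
$$H^{d-|I|}(D_I,\Q)=0\qquad\mbox{whenever}\quad |I|<d .$$
Then $F=(f_1,\dots,f_d):S\to\A^d$ is finite and flat of degree $N$.
\end{prop}

\begin{proof}
The morphism $F$ is \'etale at the common zeros, hence dominant. For
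disjoint sets $I,J$ with $|I\cup J|<d$, let $D_I^J\subseteq D_I$ be
the open subset where $f_j\neq0$ for all $j\in J$. We claim that
$H^{e}(D_I^J,\Q)=0$, where $e=d-|I|$. For $J=\emptyset$ this is the
hypothesis. The general case follows by induction on $|J|$ from the
exact Gysin sequences
$$H^e(D_I^J,\Q)\longrightarrow H^e(D_I^{J\cup\{j\}},\Q)
\longrightarrow H^{e-1}(D_{I\cup\{j\}}^J,\Q).$$
Taking $I=\emptyset$ and $|J|=d-1$ we can apply Lemma \ref{place}. It
shows that for each $j$ the generic fiber $C_j$ of
$(f_i)_{i\ne j}:S\to\A^{d-1}$ has exactly one place at infinity. Here
$C_j$ is a curve over the field $K_j=\C(f_i:i\ne j)$.

Let $\bar S$ be the normalization of $\A^d$ in $\C(S)$, so that
$\cO(\bar S)\subseteq\cO(S)$. Suppose that some $g\in\cO(S)$ is not
regular on $\bar S$. Then $v(g)<0$ for the valuation $v$ of a prime
divisor of $\bar S$. The image of this divisor in $\A^d$ is a
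hypersurface, with irreducible equation $P$. Choose $j$ such that $P$
involves the $j$th variable. No nonzero polynomial in the other
variables is divisible by $P$, so $v$ is trivial on $K_j$. Since
$v(g)<0$, the valuation $v$ is a place at infinity of $C_j$.

The function $f_j$ is regular on $C_j$ and transcendental over $K_j$,
so it has a pole at some place at infinity. This place differs from
$v$, because $v(f_j)\ge0$. This contradiction shows that $S=\bar S$,
that is, $F$ is finite. A finite dominant morphism of smooth
irreducible varieties is flat, and the fiber of $F$ over the origin
consists of $N$ reduced points.
\end{proof}

If $N=1$ then $F$ is an isomorphism. For two lines in the plane this
special case follows from the Abhyankar--Moh--Suzuki theorem, and in
higher dimensions it is the subject of Russell's ``coordinate cross''
problem. We need it in the following two forms.

\begin{cor}\label{simplex}
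Let $f_1,\dots,f_m$ be transversal functions on $S$, where $m\ge2$.
\begin{enumerate}[\indent\em (a)]
\item Suppose that $\dim S=m-1$ and that $D_I$ is $\Q$-acyclic for
$|I|<m$. Then $(f_1,\dots,f_m)$ maps $S$ isomorphically onto a
hyperplane $\sum c_iX_i=1$ in $\A^m$, with all $c_i\ne0$.
\item Suppose that $\dim S=m$, that $D_I$ is acyclic for $|I|<m$, and
that the $f_i$ have exactly two common zeros. Then there is
$z\in\cO(S)$ such that $(f_1,\dots,f_m,z)$ maps $S$ isomorphically
onto a hypersurface $\sum c_iX_i+Z^2=1$ in $\A^{m+1}$, with all
$c_i\ne0$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) By Proposition \ref{finite}, any $m-1$ of the functions define an
isomorphism $S\cong\A^{m-1}$. So $S$ is embedded in $\A^m$ as a
hypersurface which is a graph over every coordinate hyperplane. All
partial derivatives of its reduced equation are therefore nonzero
constants. By transversality the $f_i$ have no common zero, so the
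constant term is nonzero as well.

(b) By Proposition \ref{finite}, $S$ is a flat double cover of $\A^m$.
The elements of trace zero form a projective, hence free, module of
rank one. Thus
$$\cO(S)=\C[X_1,\dots,X_m,z]/(z^2-P(X)),\qquad f_i=X_i,$$
for some polynomial $P$. There are two points over the origin, so
$P(0)\ne0$.

The involution $z\mapsto-z$ acts on each $D_I$. Its fixed point scheme
$B_I$ is smooth, and it is the subscheme $P=0$ of the coordinate
subspace $\{X_i=0,\ i\in I\}$. For $|I|=m$ it is empty. For $|I|<m$ it
is $\F_2$-acyclic by Smith theory \cite[Chapter III]{Br}, hence
$\Q$-acyclic, and its dimension is $m-1-|I|$. So (a) applies to the
restrictions of the $f_i$ to $B_\emptyset$. It shows that $P$ is a
constant multiple of $1-\sum c_iX_i$, and it remains to rescale $z$.
\end{proof}

We now collect the facts on transformation groups that will be used.

\begin{sit}\label{smith}
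Let $G$ be either a torus or an elementary abelian $2$-group. We put
$\eps=2$ in the first case and $\eps=1$ in the second. In the first
case, throughout this paragraph and Lemma \ref{borel}, ``subgroup''
means ``subtorus'', and intersections of subgroups are replaced by
their identity components.

Let $G$ act on a smooth affine variety $V$. The fixed point schemes
$V^H$ of the subgroups $H$ are smooth. The variety $V$ deformation
retracts onto its intersection with a large ball in a $G$-module,
equivariantly for the maximal compact subgroup of $G$. So the
classical theorems on compact transformation groups apply.

Suppose that $V$ has the homology of $S^n$. Then $V^H$ has the
homology of a sphere of some dimension $\rho(H)\ge-1$, where
$S^{-1}=\emptyset$; see \cite[Chapter III]{Br}. For $2$-groups the
coefficients are $\F_2$. For tori they can be taken integral, since
for every prime $p$ the set $V^H$ is also the fixed point set of a
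finite $p$-subgroup of $H$. We have $\rho(H)\equiv n\bmod\eps$, and
$\rho(H)\ge\rho(G)$. Borel's formula \cite[Chapter XIII]{Bo}, applied
to the action of $G/H$ on $V^H$, reads
\begin{equation}\label{eqborel}
\rho(H)-\rho(G)=\sum_{K\supseteq H}\bigl(\rho(K)-\rho(G)\bigr),
\end{equation}
where $K$ runs over the subgroups of corank one in $G$ that contain
$H$. Similarly, the fixed point set of a torus acting on an acyclic
$V$ is acyclic.
\end{sit}

\begin{sit}\label{bb}
Let $\C^*$ act on a smooth affine variety $V$. A function $g$ has {\em
weight} $k$ if $g(t.v)=t^kg(v)$. Let $V^+$ be the subscheme defined by
all functions of negative weight, and $V^-$ the one defined by all
functions of positive weight. Their points are those $v$ for which
$t.v$ has a limit as $t\to0$, respectively $t\to\infty$. The schemes
$V^\pm$ are smooth, and the limit maps make them bundles of affine
spaces over $V^{\C^*}$ \cite{BB2}. At a fixed point, the tangent space
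of $V^+$ is the sum of the weight spaces of weight $\ge0$, and that of
$V^-$ is the sum of those of weight $\le0$.
\end{sit}

\begin{lem}\label{ufd}
Let $V$ be a smooth irreducible affine variety with $H_1(V)=H_2(V)=0$.
Then $\cO(V)$ is factorial, and its units are constant.
\end{lem}

\begin{proof}
The group $\cO(V)^\times/\C^*$ embeds in $H^1(V)=0$. A smooth
completion of $V$ has first Betti number zero, so $\Pic V$ is finitely
generated. By the Kummer sequence, $\Pic V/l\Pic V$ embeds in
$H^2(V,\Z/l)=0$ for every prime $l$. Hence $\Pic V=0$.
\end{proof}

\section{Main theorem}

\begin{sit}\label{models}
By an {\em affine homology $n$-sphere} we mean a smooth affine variety
of dimension $n$ with the integral homology of $S^n$. In this section
$n\ge3$ and $m=\lfloor(n+1)/2\rfloor$. We let $\T=\C^{*m}$, and denote
by $e_1,\dots,e_m$ the standard basis of its character group.

Given positive integers $a_i,b_i$ with $\gcd(a_i,b_i)=1$ for
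$i=1,\dots,m$, let $X_n(a,b)\subseteq\A^{n+1}$ be the smooth
hypersurface
$$\sum_{i=1}^m x_i^{a_i}y_i^{b_i}=1\quad(n=2m-1),\qquad
\sum_{i=1}^m x_i^{a_i}y_i^{b_i}+z^2=1\quad(n=2m).$$
The torus $\T$ acts on it effectively, the weights of $x_i$, $y_i$ and
$z$ being $b_ie_i$, $-a_ie_i$ and $0$. If all exponents are $1$, this
is $Q_n$ with the action of a maximal torus of $\OO_{n+1}$.

Every $X_n(a,b)$ is homotopy equivalent to $Q_n$, and so to $S^n$.
Indeed, for coprime integers $\alpha,\beta>0$ the plane deformation
retracts, along the fibers of $x^\alpha y^\beta$, onto the cone
$|x|^\alpha=|y|^\beta$ over a $2$-torus. Up to homeomorphism, the map
$x^\alpha y^\beta$ from this cone to $\C$ does not depend on $\alpha$
and $\beta$. Our main result says that there are no other examples.
\end{sit}

\begin{thm}\label{main}
Let a torus $G$ act effectively on an affine homology $n$-sphere $V$,
where $n\ge3$. Then $\dim G\le m$. If $\dim G=m$ then, for a suitable
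isomorphism $G\cong\T$, the variety $V$ is equivariantly isomorphic to
one of the $X_n(a,b)$.
\end{thm}

For elementary abelian $2$-groups only the quadric occurs.

\begin{thm}\label{main2}
Let $G=(\Z/2)^r$ act effectively on an affine homology $n$-sphere $V$,
where $n\ge3$. Then $r\le n+1$. If $r=n+1$, then there is an
isomorphism $V\cong Q_n$ that takes $G$ to the group of sign changes
of the coordinates $t_0,\dots,t_n$.
\end{thm}

These theorems give two characterizations of the quadric.

\begin{cor}\label{char}
Let $V$ be an affine homology $n$-sphere, where $n\ge 3$.
\begin{enumerate}[\indent\em (a)]
\item Suppose that an $m$-dimensional torus acts effectively on $V$
and preserves a nowhere vanishing algebraic $n$-form. Then there is an
isomorphism $V\cong Q_n$ that takes it to a maximal torus of
$\OO_{n+1}$.
\item If $\Aut(V)$ and $\Aut(Q_n)$ are isomorphic as abstract groups,
then $V\cong Q_n$.
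\end{enumerate}
\end{cor}

\begin{proof}
By Lemma \ref{ufd}, a nowhere vanishing $n$-form on $X_n(a,b)$ is a
constant multiple of the Poincar\'e residue form. The latter has
weight $\sum(b_i-a_i)e_i$, so it is invariant only if $a_i=b_i=1$ for
all $i$. Thus (a) follows from Theorem \ref{main}. Assertion (b) is
immediate from Theorem \ref{main2}.
\end{proof}

The first step is common to both theorems. We use the notation of
\ref{smith}.

\begin{lem}\label{borel}
Let $G$ be a torus or an elementary abelian $2$-group of rank $r$,
acting effectively on an affine homology $n$-sphere $V$. Then
$\eps r\le n+1$. If $r=\lfloor(n+1)/\eps\rfloor$, then $G$ is
generated by subgroups $G_1,\dots,G_r$ of rank one such that
$$\rho(G_I)=n-\eps|I|\qquad\mbox{for all}\quad
I\subseteq\{1,\dots,r\},$$
where $G_I$ is the subgroup generated by the $G_i$ with $i\in I$.
\end{lem}

\begin{proof}
Let $K_1,\dots,K_s$ be the subgroups of corank one with
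$\rho(K_j)>\rho(G)$, and let $H$ be their intersection. Comparing
(\ref{eqborel}) for $H$ and for the trivial group gives $\rho(H)=n$.
As $V^H$ is affine, its dimension is at least $n$. So $V^H=V$, and $H$
is trivial. Hence $s\ge r$, and
$$\eps r\le\eps s\le\sum_{j=1}^s\bigl(\rho(K_j)-\rho(G)\bigr)
=n-\rho(G)\le n+1 .$$
If $r=\lfloor(n+1)/\eps\rfloor$, then $s=r$ and every summand equals
$\eps$. Put $G_i=\bigcap_{j\ne i}K_j$. Then $G_I\subseteq K_j$ if and
only if $j\notin I$, and the assertion follows from (\ref{eqborel}).
\end{proof}

\begin{sit}\label{setup}
In the next two lemmas $G$ is an $m$-dimensional torus acting
effectively on $V$. We fix isomorphisms $\lambda_i:\C^*\to G_i$, and
write $V_I=V^{G_I}$ and $V_i=V^{G_i}$. We denote by $V_i^\pm$ the
subvarieties attached to $\lambda_i$ as in \ref{bb}. For $|I|<m$ we
have $n-2|I|\ge1$, so $V_I$ is irreducible.
\end{sit}

\begin{lem}\label{coord}
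The $\lambda_i$ form a basis of the group of one-parameter subgroups
of $G$. Let $e_1,\dots,e_m$ be the dual basis. There are functions
$x_i,y_i\in\cO(V)$ and coprime positive integers $a_i,b_i$ with the
following properties.
\begin{enumerate}[\indent\em (a)]
\item $V_i^-$ and $V_i^+$ are prime divisors, with reduced equations
$x_i$ and $y_i$, respectively.
\item If $i\notin I$, then neither $x_i$ nor $y_i$ vanishes
identically on $V_I$.
\item The functions $x_i$ and $y_i$ are semi-invariants of weights
$b_ie_i$ and $-a_ie_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $i\notin I$. If $V_I$ were contained in $V_i^+$ or in $V_i^-$,
then by \ref{bb} it would be a bundle of affine spaces over
$V_{I\cup\{i\}}$. This is impossible, because the two varieties have
different homology.

In particular $V_i^\pm\ne V$. These subvarieties are irreducible,
since $V_i$ is. Moreover $\dim V_i\ge\rho(G_i)=n-2$, and so
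$$\dim V_i^++\dim V_i^-=n+\dim V_i\ge2n-2 .$$
Hence the $V_i^\pm$ are prime divisors, and $V_i$ has codimension two.
By Lemma \ref{ufd} the divisors $V_i^-$ and $V_i^+$ have reduced
equations $x_i$ and $y_i$. This proves (a) and (b).

The divisors are $G$-stable and the units are constant, so $x_i$ and
$y_i$ are semi-invariants. At a point of $V_i$ their differentials
form a basis of the conormal space. Thus their $\lambda_i$-weights are
the two nonzero tangent weights $b_i>0$ and $-a_i<0$. These are
coprime because the action is effective. For $j\ne i$ each of $x_i$,
$y_i$ is nonzero at some point of $V_j$ by (b), so its
$\lambda_j$-weight is $0$. A suitable integral combination $e_i$ of
the weights of $x_i$ and $y_i$ therefore satisfies
$\langle e_i,\lambda_j\rangle=\delta_{ij}$. It follows that the
$\lambda_i$ and the $e_i$ are dual bases, and (c) holds.
\end{proof}

\begin{lem}\label{quot}
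Let $S=\Spec\cO(V)^G$, and put $f_i=x_i^{a_i}y_i^{b_i}\in\cO(S)$.
\begin{enumerate}[\indent\em (a)]
\item The functions $x_i,y_i$ define an isomorphism
$$\cO(S)[X_1,Y_1,\dots,X_m,Y_m]\big/\bigl(X_i^{a_i}Y_i^{b_i}-f_i,\
1\le i\le m\bigr)\cong\cO(V).$$
\item The variety $S$ is smooth of dimension $n-m$, and the functions
$f_1,\dots,f_m$ are transversal.
\item The strata $D_I$ with $|I|<m$ are acyclic. The stratum
$D_{\{1,\dots,m\}}$ is empty if $n$ is odd, and consists of two points
if $n$ is even.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A nonzero semi-invariant can be written as
$h\prod x_i^{p_i}y_i^{q_i}$, where $h$ is a semi-invariant not
divisible by any $x_i$ or $y_i$. Since $h$ vanishes identically
neither on $V_i^+$ nor on $V_i^-$, its $\lambda_i$-weight is $0$. So
$h\in\cO(S)$, and the homomorphism in (a) is surjective.

For $k\in\Z$, the nonnegative solutions $(p,q)$ of $b_ip-a_iq=k$ are
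obtained from the smallest one by adding multiples of $(a_i,b_i)$.
Hence every weight space of the ring on the left is generated over
$\cO(S)$ by a single monomial. As $\cO(V)$ is a domain, the
homomorphism is injective on each weight space.

(b) By (a), the morphism $V\to S$ is a base change of
$$\A^{2m}\longrightarrow\A^m,\qquad
(X_i,Y_i)_i\longmapsto(X_i^{a_i}Y_i^{b_i})_i .$$
So it is faithfully flat of relative dimension $m$. The ideal of the
fixed point scheme $V_I$ is generated by the semi-invariants whose
weight is nontrivial on $G_I$, hence by the $x_i,y_i$ with $i\in I$.
Thus $V_I\to D_I$ is a base change of the analogous morphism for the
indices $i\notin I$, and it is faithfully flat too. Since $V_I$ is
regular, so is $D_I$. For $|I|<m$ the stratum $D_I$ is irreducible,
because $V_I$ is. By Lemma \ref{coord}(b), no $f_i$ with $i\notin I$
vanishes identically on it. By induction on $|I|$, every nonempty
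$D_I$ has pure codimension $|I|$.

(c) Choose integers $p_i,q_i$ with $a_ip_i+b_iq_i=1$. For $s\ge0$ and
$|u|=1$, the formula
$$su\longmapsto\bigl(s^{1/(2a_i)}u^{p_i},\ s^{1/(2b_i)}u^{q_i}\bigr)$$
defines a continuous section of $X_i^{a_i}Y_i^{b_i}:\C^2\to\C$. Hence
$V_I\to D_I$ has a continuous section, and the reduced homology of
$D_I$ is a direct summand of that of $V_I$. The latter is concentrated
in degree $n-2|I|$. If $|I|<m$, then this degree is larger than
$n-m-|I|=\dim D_I$, so $D_I$ is acyclic. If $|I|=m$, then
$D_I\cong V^G$ is a finite set with the homology of $S^{n-2m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The bound on $\dim G$ is given by Lemma \ref{borel}. Let $\dim G=m$.
By Lemma \ref{quot}, we can apply Corollary \ref{simplex}(a) to $S$ if
$n$ is odd, and Corollary \ref{simplex}(b) if $n$ is even. After
multiplying the $x_i$ by constants we may assume that all $c_i$ are
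$1$. Then $S$ is the hypersurface $\sum f_i=1$ in $\A^m$, or the
hypersurface $\sum f_i+z^2=1$ in $\A^{m+1}$. By Lemmas \ref{quot}(a)
and \ref{coord}(c), $V$ is equivariantly isomorphic to $X_n(a,b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The bound is again given by Lemma \ref{borel}. Let $r=n+1$, let
$\sigma_i$ be the generator of $G_i$, and put $V_I=V^{G_I}$. This
variety has the $\F_2$-homology of $S^{n-|I|}$. Its rational Betti
numbers are bounded by those over $\F_2$ and have the same alternating
sum, so it also has the rational homology of $S^{n-|I|}$.

The subvariety $V^{\sigma_i}\neq V$ is smooth, connected and of
dimension at least $n-1$. So it is a prime divisor. By Lemma \ref{ufd}
it has a reduced equation $x_i$, and $x_i$ is a semi-invariant. Since
$\sigma_i$ acts by $-1$ on the normal bundle, it changes the sign of
$x_i$. For $i\notin I$ we have $V_I\ne V_{I\cup\{i\}}$, so $x_i$ does
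not vanish identically on $V_I$. In particular $\sigma_j$ fixes $x_i$
for $j\neq i$.

A function whose sign is changed by $\sigma_i$ vanishes on
$V^{\sigma_i}$, and so is divisible by $x_i$. Putting $S=V/G$ and
$f_i=x_i^2$, we get
$$\cO(V)\cong\cO(S)[X_1,\dots,X_{n+1}]\big/
\bigl(X_i^2-f_i,\ 1\le i\le n+1\bigr).$$
The fixed point scheme $V_I$ is defined by the $x_i$ with $i\in I$. So
it is finite and faithfully flat over the stratum $D_I$, and
$D_I=V_I/G$. As in the proof of Lemma \ref{quot}(b), it follows that
$S$ is smooth and that the $f_i$ are transversal. Here we use that
$V_I$ is irreducible for $|I|<n$ and empty for $|I|=n+1$.

Let $|I|\le n$, put $k=n-|I|$, and choose $i\notin I$. The Lefschetz
number of $\sigma_i$ on $V_I$ equals the Euler characteristic of its
fixed point set $V_{I\cup\{i\}}$, which is $1-(-1)^k$. So $\sigma_i$
acts by $-1$ on the reduced rational homology of $V_I$. Hence
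$D_I=V_I/G$ is $\Q$-acyclic. By Corollary \ref{simplex}(a), $S$ is a
hyperplane $\sum c_if_i=1$. Thus $V$ is the quadric
$\sum c_ix_i^2=1$, and $G$ acts by sign changes.
\end{proof}

\section{Quadrics and reductive subgroups of maximal rank}

\begin{sit}\label{notq}
Let $n\ge3$. We now write $Q_n$ in the coordinates of \ref{models}, as
$q=1$ or $q+z^2=1$ with $q=\sum x_iy_i$, and regard $\T$ as a maximal
torus of $\OO_{n+1}$. Let $A=\cO(Q_n)=\bigoplus A_\mu$ be the weight
decomposition. We have $A_{e_i}=A_0x_i$ and $A_{-e_i}=A_0y_i$. If the
$i$th coordinate of $\mu$ is positive, then all elements of $A_\mu$
are divisible by $x_i$.

Let $W\subseteq A$ be the span of the $n+1$ coordinate functions, and
let $W_0\subseteq W$ be the span of the $x_i$ and $y_i$. An
automorphism of $Q_n$ that preserves $W$ is induced by a linear map
preserving the quadric, so it belongs to $\OO_{n+1}$.
\end{sit}

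\begin{thm}\label{quadric}
Let $n\ge3$, and let $G\subseteq\Aut(Q_n)$ be a reductive algebraic
subgroup, not necessarily connected. Then
$\rk G\le m=\lfloor(n+1)/2\rfloor$. If $\rk G=m$, then $G$ is
conjugate in $\Aut(Q_n)$ to a subgroup of $\OO_{n+1}$. In particular,
all $m$-dimensional tori in $\Aut(Q_n)$ are conjugate.
\end{thm}

We first determine the normalizer of the standard torus.

\begin{lem}\label{norm}
An automorphism $g$ of $Q_n$ that normalizes $\T$ belongs to
$\OO_{n+1}$. It acts on the characters by a signed permutation of the
$e_i$, and it permutes the $2m$ lines $\C x_i$, $\C y_i$.
\end{lem}

\begin{proof}
A one-parameter subgroup of $\T$ with exactly $k$ nonzero coordinates
has fixed point set $Q_{n-2k}$. So the $m$ factors of $\T$ are the
only one-dimensional subtori whose fixed point set has dimension
$n-2$. Hence $g$ permutes them, and it acts on the characters by a
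signed permutation.

It follows that $g$ preserves $A_0$ and permutes the free
$A_0$-modules $A_{\pm e_i}$ of rank one. As the units of $A_0$ are
constant, $g$ permutes the lines $\C x_i$, $\C y_i$. It also permutes
the lines $\C f_i$, where $f_i=x_iy_i$. If $n$ is even, then $A_0$ is
a quadratic extension of the polynomial ring $R=\C[f_1,\dots,f_m]$,
and its elements of trace zero form the module $Rz$. Since $g$
preserves $R$, it preserves $Rz$ and hence $\C z$. In both cases $g$
preserves $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quadric}]
The bound on the rank follows from Theorem \ref{main}. Let $\rk G=m$.
The residue form $\omega$ on $\{\sum t_i^2=1\}$ has a nonzero integral
over the real sphere. Every automorphism multiplies $\omega$ by a
constant, and a connected group acts trivially on cohomology. So a
maximal torus of $G$ preserves $\omega$. By Corollary \ref{char}(a) we
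may assume, after a conjugation, that this torus is $\T$.

The group $G$ is generated by the normalizer of $\T$ in $G$ and by the
root subgroups. In view of Lemma \ref{norm}, it suffices to show that
$\p W\subseteq W$ for every root vector $\p$ of $G$. We regard $\p$ as
a locally nilpotent derivation of $A$, homogeneous of degree
$\alpha\ne0$.

\smallskip

{\em Claim.} Let $u$ be one of the $x_i$, $y_i$, and let
$L\subseteq A$ be the $G^\circ$-module generated by $u$. Then
$L\subseteq W_0\oplus A_0$.

\smallskip

By symmetry we may take $u=x_1$. Order the characters
lexicographically, and let $U$ be the maximal unipotent subgroup
spanned by the positive roots. The largest weight $\mu$ of $L$
satisfies $\mu\ge e_1$, so its first coordinate is positive. A vector
of weight $\mu$ in $L$ is therefore both $U$-invariant and divisible
by $x_1$. Since kernels of locally nilpotent derivations are
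factorially closed, $x_1$ is $U$-invariant.

Thus $L$ is simple with highest weight $e_1$. Its weights lie in the
convex hull of the orbit of $e_1$ under the Weyl group. By Lemma
\ref{norm} this orbit is contained in $\{\pm e_1,\dots,\pm e_m\}$. So
every nonzero weight of $L$ belongs to the orbit, and its weight space
is the image of $\C x_1$ under an element of the normalizer of $\T$.
By Lemma \ref{norm} again, it lies in $W_0$. This proves the claim.

\smallskip

Suppose first that $\alpha\ne\pm e_i$ for all $i$. Then
$\p W_0\subseteq W_0$ by the claim, and we are done if $n$ is odd. If
$n$ is even, then $\p q=-2z\,\p z$ is a quadratic form in the
$x_i,y_i$ that vanishes on $\{z=0,\ q=1\}$. By homogeneity this form
is zero, and so $\p z=0$.

In the remaining case we may assume that $\alpha=e_1$. By the claim,
$\p$ annihilates $x_1$ and all $x_i$, $y_i$ with $i>1$, and
$\p^2y_1=cx_1$ for some $c\in\C$. The vector $y_1$ has weight $-2$ for
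the $\mathfrak{sl}_2$-triple of the root $\alpha$, so $\p y_1\ne0$.
Hence $\p q=x_1\p y_1\ne0$. This forces $n$ to be even, and $z^2=1-q$
has degree $1$ or $2$ with respect to $\p$. As the degree is additive
on products, $z$ has degree $1$. Consequently
$$2(\p z)^2=\p^2(z^2)=-cx_1^2 ,$$
so $\p z=\gamma x_1$ with $\gamma\in\C$. Finally
$x_1\p y_1=-2z\,\p z$ gives $\p y_1=-2\gamma z$. Thus
$\p W\subseteq W$.
\end{proof}

\begin{rems}\label{sharp}
1. The conjugacy statement does not extend to all affine homology
spheres. By \cite{DF}, the threefolds $x_1^2y_1+x_2^2y_2=1$ and
$x_1^3y_1+x_2y_2=1$ are isomorphic. Their standard tori are not
conjugate, since only the second contains an element of order $3$ that
fixes a divisor pointwise. Moreover, the cylinders over these
threefolds are isomorphic to $Q_3\times\A^1$ \cite{DF}. So the
uniqueness in Theorem \ref{quadric} is lost after multiplying by a
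line.

2. The hypothesis $n\ge3$ in Theorem \ref{main} cannot be dropped. The
complement of an ample section of self-intersection at least $3$ in a
Hirzebruch surface is an affine homology $2$-sphere with a
$\C^*$-action; see \cite{DG} and the note added in proof in \cite{FZ}.
Its canonical class is nontrivial, so it is not a hypersurface in
$\A^3$. Theorem \ref{quadric}, on the other hand, remains true for
$n=2$. This is the case $k=1$ of Theorem \ref{proj}(b) below.
\end{rems}

\section{Other homogeneous affine varieties}

Let $Q\subseteq\PP^n$ be a smooth quadric, and let
$\Delta\subseteq\PP^k\times\check\PP^k$ be the incidence divisor
$\sum x_iy_i=0$. For $k=1$ the latter can be identified with the
diagonal of $\PP^1\times\PP^1$.

\begin{thm}\label{proj}
Let $G\subseteq\Aut(V)$ be a reductive algebraic subgroup.
\begin{enumerate}[\indent\em (a)]
\item If $V=\PP^n\setminus Q$ with $n\ge3$, then
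$\rk G\le\lfloor(n+1)/2\rfloor$. In case of equality $G$ is conjugate
in $\Aut(V)$ to a subgroup of $\OO_{n+1}/\{\pm\id\}$.
\item If $V=(\PP^k\times\check\PP^k)\setminus\Delta$ with $k\ge1$,
then $\rk G\le k$. In case of equality $G$ is conjugate in $\Aut(V)$
to a subgroup of $\PGL_{k+1}\rtimes\Z/2$, where $\Z/2$ interchanges
the two factors.
\end{enumerate}
\end{thm}

\begin{proof}
In case (b) put $n=2k+1$. In both cases $V=Q_n/H$ for a group $H$
acting freely. In (a) we have $H=\{\pm\id\}$. In (b) the group
$H=\C^*$ acts with weight $1$ on the $x_i$ and weight $-1$ on the
$y_i$. By Lemma \ref{ufd}, $\Pic V$ is the character group of $H$, and
$\cO(Q_n)$ is the Cox ring of $V$. Hence every automorphism of $V$
lifts to an automorphism of $Q_n$ normalizing $H$, uniquely up to $H$.
Moreover, the action of $G^\circ$ lifts to an algebraic action of a
finite cover of $G^\circ$; see \cite[Section 4.2]{ADHL}. So the lifts
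of the elements of $G$ form a reductive algebraic group $\tilde G$,
which is an extension of $G$ by $H$.

Theorem \ref{quadric} applied to $\tilde G$ gives the bounds on
$\rk G$. In case of equality it gives $\varphi\in\Aut(Q_n)$ with
$\varphi\tilde G\varphi^{-1}\subseteq\OO_{n+1}$. The group
$H'=\varphi H\varphi^{-1}$ acts linearly and freely on $Q_n$.

In case (a) this implies $H'=H$, since every orthogonal involution
other than $-\id$ has a fixed point on $Q_n$. In case (b) we compose
$\varphi$ with an orthogonal transformation so that $H'\subseteq\T$.
Let $w_i$ be the weight of $x_i$ under $H'\cong\C^*$. The point with
$x_i=y_i=1$ and all other coordinates zero has trivial stabilizer, so
$w_i=\pm1$. After interchanging some $x_i$ with $y_i$ we again have
$H'=H$.

Thus $\varphi$ descends to an automorphism of $V$. It conjugates $G$
into $N/H$, where $N$ is the normalizer of $H$ in $\OO_{n+1}$. In case
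(a) we have $N=\OO_{n+1}$, and in case (b) we have
$N=\GL_{k+1}\rtimes\Z/2$.
\end{proof}

Proposition \ref{finite} also applies to affine space itself. Recall
from \ref{smith} that a torus acting on a smooth acyclic affine
variety has a fixed point.

\begin{prop}\label{affine}
Let a torus $G$ act on a smooth acyclic affine variety $V$ of
dimension $n\ge1$, and let $\chi_1,\dots,\chi_n$ be the tangent
weights at a fixed point. Suppose that for every $i$ there is a
one-parameter subgroup $\lambda_i$ of $G$ with
$$\langle\chi_i,\lambda_i\rangle<0\qquad\mbox{and}\qquad
\langle\chi_j,\lambda_i\rangle\ge0\quad\mbox{for all }j\ne i .$$
Then $V$ is equivariantly isomorphic to $\A^n$ with a linear action.
\end{prop}

\begin{proof}
Let $D_i$ be the subscheme $V^+$ attached to $\lambda_i$ as in
\ref{bb}, and let $D_I$ be the scheme-theoretic intersection of the
$D_i$ with $i\in I$. For $i\notin I$ we have
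$D_{I\cup\{i\}}=(D_I)^+$ with respect to $\lambda_i$. By \ref{smith},
\ref{bb} and induction on $|I|$, every $D_I$ is smooth and acyclic.
Its tangent space at the given fixed point shows that it has
codimension $|I|$. By Lemma \ref{ufd}, $D_i$ has a reduced equation
$f_i$, which is a semi-invariant. Now $(f_1,\dots,f_n)$ is an
isomorphism by Proposition \ref{finite}.
\end{proof}

For instance, the proposition covers every action of $\C^{*m}$ on
$\A^{2m}$ with tangent weights $b_ie_i$ and $-a_ie_i$, where
$a_i,b_i>0$. The general orbits of such an action are closed and have
codimension $m$.

\begin{rem}\label{open}
Our method needs enough invariant divisors that are cut out by the
action itself, as attracting sets or as fixed point sets. Tori of
smaller rank do not in general provide them. So we do not solve the
linearization problem for tori of dimension less than $m$ acting on
$Q_n$. Nor do we solve it for arbitrary actions of $\C^{*2}$ on
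$\A^4$, one of the open cases recalled in the introduction of
\cite{FZ}.
\end{rem}

\end{document}
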